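\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{KernelMagic}{Kernel Magic}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\chiOL}{\chi_{\mathrm{OL}}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\case}[2]{\smallskip\noindent{\bf Case #1.}~{\it #2}\par}

\title{A sharp Brooks-type bound for graphs with independent high vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

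\begin{abstract}
Let $\Delta_2$ be the largest degree that occurs as the smaller of the two degrees on an edge.
We prove that every graph is online $D$-choosable for $D=\max\{\omega,\Delta_2,\floor{(2\Delta+5)/3}\}$.
The last term is best possible for every $\Delta\ge 4$. The corresponding bound on the chromatic number was conjectured by Rabern.
The proof also shows that every graph with Ore-degree $\theta\ge 10$ and $\omega\le\theta/2$ is online $\floor{\theta/2}$-choosable.
This was known for $\theta\ge 18$, and it fails for $\theta=9$.
\end{abstract}

\section{Introduction}
For a graph $G$, let $\Delta_2(G)$ be the maximum of $\min\{d(x),d(y)\}$ over all edges $xy$, or $0$ if there are no edges.
The \emph{Ore-degree} $\theta(G)$ is the maximum of $d(x)+d(y)$ over all edges $xy$.
We write $\chiOL(G)$ for the online list chromatic number, defined in section 4. It is at least the list chromatic number, and hence at least $\chi(G)$.
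Table \ref{TheTable} compares our result with earlier ones.

\begin{MainTheorem}
Every graph $G$ satisfies
\[\chiOL(G)\le\max\left\{\omega(G),\ \Delta_2(G),\ \floor{\frac{2\Delta(G)+5}{3}}\right\}.\]
\end{MainTheorem}

\begin{cor}\label{Ore}
If $\theta(G)\ge 10$ and $\omega(G)\le\theta(G)/2$, then $\chiOL(G)\le\floor{\theta(G)/2}$.
\end{cor}

Stacho \cite{Stacho} observed that $\chi\le\Delta_2+1$. The analogue of Brooks' theorem for this bound is false in general, so one asks when it holds.
Equivalently, one asks how small the maximum degree of a non-complete critical graph can be when its vertices of non-minimum degree are independent.
Kierstead and Kostochka \cite{KK} proved Corollary \ref{Ore} for $\chi$ when $\theta\ge 12$, and Rabern \cite{SmallHigh} lowered this to $\theta\ge10$.
Kostochka, Rabern and Stiebitz \cite{KRS} found the exceptions for $\theta\ge 8$.
Rabern \cite{Partitioning} then obtained a bound on $\chi$ like the Main Theorem, with third term roughly $\frac34\Delta$, and conjectured that $\frac{2\Delta+5}{3}$ suffices.
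The Main Theorem proves this conjecture.
For lists, Kierstead and Rabern \cite{KernelMagic} proved Corollary \ref{Ore} when $\theta\ge 18$, which left the odd values from $11$ to $17$ open.
The recent density bounds for list-critical graphs in \cite{BCKX, Bradshaw} do not decide these cases.

Our method comes from Rabern's work \cite{Better} on the average degree of list-critical graphs.
The vertices of minimum degree in a critical graph induce a forest of \emph{Gallai trees}, which are connected graphs whose blocks are cliques and odd cycles.
A sparse Gallai tree sends many edges to the vertices of higher degree. A dense one is charged to a measure of badness, and much badness forces a reducible configuration.
One measure in \cite{Better} is the size of an independent set of vertices with no neighbor of higher degree.
That set is added to an independent set of high vertices, and the union is fed to a kernel lemma.

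This does nothing for a clique in which each vertex has exactly one high neighbor, and \cite{Better} handles such cliques separately with Alon--Tarsi orientations.
We instead discard each high vertex with probability $\frac13$. A vertex that loses all its high neighbors becomes eligible for the independent set.
The kernel lemma then handles every Gallai tree, and the resulting count is sharp.

Call $G$ \emph{$D$-minimal} if $\chiOL(G)>D$ and every proper induced subgraph is online $D$-choosable.
A vertex of such a graph is \emph{low} if its degree is $D$ and \emph{high} if its degree is larger.
The low and high vertices induce $\LL$ and $\HH$, respectively, and $\size{X,X'}$ denotes the number of edges between $X$ and $X'$.
Suppose $Y\subseteq V(\HH)$ and $I\subseteq V(\LL)$ are such that $Y\cup I$ is independent. The \emph{gain} of a low vertex $v$ is
\[
\gamma(v)=\begin{cases}-1&\text{if } v\in I,\\ \max\{0,\ \card{N(v)\cap(Y\cup I)}-1\}&\text{if } v\notin I,\end{cases}
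\]
and $\gamma(Y,I)$ is the sum of the gains of all low vertices. The next two lemmas bound this sum from above and from below. They are proved in sections 4 and 3.

\begin{lem}\label{Upper}
Let $G$ be $D$-minimal. If $Y\subseteq V(\HH)$, $I\subseteq V(\LL)$, and $Y\cup I$ is independent and nonempty, then
\[\gamma(Y,I)<\sum_{y\in Y}\bigl(d(y)-D+1\bigr).\]
\end{lem}

\begin{lem}\label{Lower}
Let $G$ be $D$-minimal, with $D\ge5$, $K_{D+1}\not\subseteq G$ and $\HH$ edgeless. Assume that
\begin{equation}\label{codegree}
\card{N(y)\cap N(v)}\le\frac{D-1}{2}\quad\text{whenever $y$ is high, $v$ is low and $yv\notin E(G)$.}
\end{equation}
Let $Y$ contain each high vertex independently with probability $\frac23$.
Then there is a random set $I\subseteq V(\LL)$, depending on $Y$, such that $Y\cup I$ is always independent and
\[\E\,\gamma(Y,I)\ge\frac29\size{\HH,\LL}.\]
\end{lem}

\begin{table}
\begin{center}
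\begin{tabular}{|c|c|c|c|c|}
\hline
 & KK \cite{KK} & Rabern \cite{SmallHigh, Partitioning} & KR \cite{KernelMagic} & Here\\
$D$ & $\chi$ & $\chi$ & $\chiOL$ & $\chiOL$\\
\hline
5 & --- & 6 & --- & \textbf{6}\\
6 & 7 & 7 & --- & \textbf{7}\\
7 & 8 & 9 & --- & \textbf{9}\\
8 & 9 & 10 & --- & \textbf{10}\\
9 & 10 & 11 & 10 & \textbf{12}\\
10 & 11 & 13 & 11 & \textbf{13}\\
15 & 16 & 19 & 16 & \textbf{21}\\
20 & 21 & 26 & 21 & \textbf{28}\\
50 & 51 & 66 & 51 & \textbf{73}\\
\hline
\end{tabular}
\end{center}
\caption{The largest $\Delta$ for which $\omega\le D$ and $\Delta_2\le D$ are shown to make $D$ colors sufficient. A dash means nothing beyond Brooks' theorem. No entry in the last column can be increased, even for $\chi$.}
\label{TheTable}
\end{table}

\section{General upper bounds on the online list chromatic number}
All our coloring bounds follow from one statement about minimal graphs.
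Its proof uses the two lemmas above and the standard facts, recalled in Lemma \ref{Gallai}, that a $D$-minimal graph has minimum degree at least $D$ and that the components of $\LL$ are Gallai trees.

\begin{thm}\label{Critical}
Let $D\ge3$ and let $G$ be a $D$-minimal graph with $K_{D+1}\not\subseteq G$. If $\HH$ is edgeless, then $\Delta(G)>\frac{3D-3}{2}$.
\end{thm}
\begin{proof}
Suppose $\Delta(G)\le\frac{3D-3}{2}$. If there is no high vertex, then $G$ is a $D$-regular forest of Gallai trees, so any endblock is a $K_{D+1}$.
Hence there is a high vertex. This gives $D+1\le\frac{3D-3}{2}$, that is, $D\ge5$. The bound on $\Delta(G)$ also gives, for each high vertex $y$,
\begin{equation}\label{demand}
d(y)-D+1\le\min\left\{\frac{D-1}{2},\ \frac{d(y)}{3}\right\}.
\end{equation}

Let $y$ be high and let $v$ be a low non-neighbor of $y$. Their common neighbors are low, so
\[\gamma(\{y\},\{v\})=\card{N(y)\cap N(v)}-1.\]
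By Lemma \ref{Upper}, $\card{N(y)\cap N(v)}\le d(y)-D+1$. With \eqref{demand}, this proves \eqref{codegree}.

Now take $Y$ and $I$ from Lemma \ref{Lower}. By Lemma \ref{Upper} and \eqref{demand},
\[\gamma(Y,I)\le\frac13\sum_{y\in Y}d(y).\]
Both sides vanish when $Y\cup I=\emptyset$, and the inequality is strict otherwise. Since $Y\neq\emptyset$ with positive probability,
\[\E\,\gamma(Y,I)<\frac13\cdot\frac23\sum_{y\in V(\HH)}d(y)=\frac29\size{\HH,\LL}.\]
This contradicts Lemma \ref{Lower}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $D$ be the right-hand side. Then $\Delta(G)\le\frac{3D-3}{2}$.
If $\chiOL(G)>D$, take a $D$-minimal induced subgraph $G'$.
We have $D\le\delta(G')\le\frac{3D-3}{2}$, so $D\ge3$.
Since $\omega(G)\le D$, there is no $K_{D+1}$ in $G'$. Since $\Delta_2(G)\le D$, the high vertices of $G'$ are independent.
This contradicts Theorem \ref{Critical}.
\end{proof}

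Following \cite{Partitioning}, for $0<\varepsilon<1$ put
\[\Delta_\varepsilon(G)=\floor{\max_{xy\in E(G)}\Bigl((1-\varepsilon)\min\{d(x),d(y)\}+\varepsilon\max\{d(x),d(y)\}\Bigr)}.\]
We have $\Delta_{1/2}=\floor{\theta/2}$, so Corollary \ref{Ore} is the case $\varepsilon=\frac12$ of the next statement.

\begin{cor}\label{Eps}
If $0<\varepsilon<1$ and $\Delta_\varepsilon(G)\ge2\ceil{1/\varepsilon}+1$, then $\chiOL(G)\le\max\{\omega(G),\Delta_\varepsilon(G)\}$.
\end{cor}
\begin{proof}
Put $D=\max\{\omega(G),\Delta_\varepsilon(G)\}$ and suppose $G$ has a $D$-minimal induced subgraph $G'$.
Let $xy$ be an edge of $G'$ with $d_{G'}(x)\le d_{G'}(y)$. Both degrees are at least $D$, and
\[(1-\varepsilon)d_{G'}(x)+\varepsilon d_{G'}(y)<D+1.\]
Therefore $d_{G'}(x)=D$ and $d_{G'}(y)-D\le\ceil{1/\varepsilon}-1\le\frac{D-3}{2}$. This contradicts Theorem \ref{Critical}.
\end{proof}

Sharpness is shown by graphs of Dirac \cite{Dirac}, called $O_k$ in \cite{Partitioning}.
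For $D\ge3$, take disjoint copies of $K_{D+1}-xy$ and $K_D$. Join $\floor{D/2}$ vertices of the $K_D$ to $x$ and the others to $y$. The result is $O_{D+1}$.
In a $D$-coloring, $x$ and $y$ would share a color, and that color could not appear on the $K_D$. So $\chi(O_{D+1})>D$. On the other hand,
\[\omega(O_{D+1})=\Delta_2(O_{D+1})=D\qquad\text{and}\qquad\Delta(O_{D+1})=\floor{\frac{3D-3}{2}}+1.\]
Given $\Delta\ge4$, put $D=\floor{\frac{2\Delta+5}{3}}-1$. The disjoint union of $O_{D+1}$ and $K_{1,\Delta}$ has maximum degree $\Delta$, so the third term in the Main Theorem cannot be lowered.
With $D=2\ceil{1/\varepsilon}$ we get $\Delta_\varepsilon(O_{D+1})=D$, so the threshold in Corollary \ref{Eps} is sharp for every $\varepsilon$.
In particular, $O_5$ shows that Corollary \ref{Ore} fails for $\theta=9$.

\section{Bounding the gain on Gallai trees}
Throughout this section, $G$ and $D$ are as in Lemma \ref{Lower}.
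Give the high vertices independent uniform labels in $\mathbb{Z}_3$, and let $Y$ be the set of those with nonzero label.
We choose $I$ separately in each component $T$ of $\LL$, always as an independent set with no neighbors in $Y$.

For $v\in V(T)$, let $h(v)=D-d_T(v)$ be the number of high neighbors of $v$, and let $p(v)=\Pr(v\in I)$.

\begin{defn}
The \emph{score} of $v$ is $s(v)=9\,\E\,\gamma(v)-2h(v)$.
\end{defn}

Since $\sum_v h(v)=\size{\HH,\LL}$, it suffices to choose $I$ so that the scores in each $T$ have nonnegative sum. Put
\[b(h)=4h-9+3^{2-h}.\]
Then $b(0)=0$, $b(1)=-2$, $b(2)=0$, and $b(h)>0$ for $h\ge3$.

\begin{lem}\label{Scores}
For any choice of $I$ and any $v\in V(T)$, the following hold.
\begin{enumerate}
\item[(A)] $s(v)\ge 4h(v)-9+9\sum_{u\in N_T(v)}p(u)$.
\item[(B)] $s(v)\ge b(h(v))-9p(v)$.
\item[(C)] Suppose $p(v)=0$, and $u\in N_T(v)$ belongs to $I$ exactly when $u$ has no neighbor in $Y$.
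If $v$ has a high neighbor not adjacent to $u$, then $s(v)\ge b(h(v))+6\cdot3^{-h(u)}$.
\end{enumerate}
\end{lem}
\begin{proof}
We always have $\gamma(v)\ge\card{N(v)\cap(Y\cup I)}-1$, with equality if $v\in I$. Taking expectations gives (A).

Put $\xi=\max\{0,\card{N(v)\cap Y}-1\}$. Then $\E\,\xi=\frac23h(v)-1+3^{-h(v)}$, so $9\,\E\,\xi-2h(v)=b(h(v))$.
We have $\gamma(v)\ge\xi$ when $v\notin I$, and $\gamma(v)=\xi-1$ when $v\in I$. This gives (B).

For (C), let $y$ be a high neighbor of $v$ not adjacent to $u$.
The event that $u\in I$ and $y\in Y$ has probability $\frac23\cdot3^{-h(u)}$, and on this event $\gamma(v)\ge\xi+1$.
\end{proof}

Call a block of $T$ \emph{big} if it is $K_{D-1}$ or $K_D$, and \emph{small} otherwise. A \emph{bridge} is a block $K_2$.
Since $D\ge5$, bridges and odd cycles are small, small blocks have maximum degree at most $D-3$, and no vertex lies in two big blocks.

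Fix a root $r\in V(T)$. The \emph{top} of a block is its vertex nearest to $r$, and its other vertices are its \emph{children}.
We say that a block \emph{hangs from} its top. Each vertex other than $r$ is a child of exactly one block.

\begin{defn}
A \emph{head} is a vertex other than $r$ from which a big block hangs.
\end{defn}

A head has at least $D-2$ neighbors in its big block, so it is of one of four types.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & big block & child of & other hanging block & $h$\\
\hline
1 & $K_D$ & a bridge & none & 0\\
2 & $K_{D-1}$ & a bridge & none & 1\\
3 & $K_{D-1}$ & a bridge & a bridge & 0\\
4 & $K_{D-1}$ & an odd cycle & none & 0\\
\hline
\end{tabular}
\end{center}
No child of a big block is a head. So two heads are adjacent in only two situations.
Either both are of type 4 and are children of the same odd cycle, or they are the ends of a bridge whose top is of type 3.
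Call a head of type 3 \emph{idle} if the child of the bridge hanging from it is of type 1.

We now choose $I-r$ within $T$. It consists of heads only. Heads of type 1 are always in $I$, and idle heads never are.
The remaining heads have no neighbors of type 1, and they induce disjoint paths.
Each path contains at most one head of type 2, which is an end of the path.
Give such a head the label of its high neighbor. On a path with no such head, give one end a new uniform label in $\mathbb{Z}_3$.
Increase the label by one at each step along the path, and put the heads with label $0$ in $I$.
Each of these heads has $p=\frac13$, no two adjacent heads are both in $I$, and no head in $I$ has a neighbor in $Y$.

The root will be treated in one of two ways. Either $r$ is never in $I$, or $r$ is a non-cut vertex of a big block and belongs to $I$ exactly when it has no neighbor in $Y$.
In the second case $r$ is adjacent to no head, so $Y\cup I$ is still independent.

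Let $\sigma(v)$ be the sum of the scores of $v$ and all its descendants, meaning the children of blocks hanging from $v$, their descendants, and so on.
Thus $\sigma(r)$ is the total score of $T$.

\begin{lem}\label{Branches}
Let $v$ be a child of a block $B$ with top $z$.
\begin{enumerate}
\item[(1)] If $B$ is a bridge, then $\sigma(v)\ge1$ and $\sigma(v)+9p(v)\ge4$. If moreover $v$ is a head of type 1, then $\sigma(v)\ge4D-13$.
\item[(2)] If $B$ is any other small block, then $\sigma(v)\ge3$.
\item[(3)] If $B=K_{D-1}$, then $\sigma(v)\ge\min\{4,\ 9p(z)-1\}$.
\item[(4)] If $B=K_D$, then $\sigma(v)\ge9p(z)-5$.
\end{enumerate}
Also, if $r$ lies in no big block, then $\sigma(r)\ge0$.
\end{lem}
\begin{proof}
We use induction on the number of descendants of $v$.

\case{1}{Every block hanging from $v$, if there is any, is a bridge.}
Here $p(v)=0$. Let $u_1,\dots,u_m$ be the children of these bridges, so that $h(v)+m=D-d_B(v)$. By (A) and (1),
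\[\sigma(v)\ge4h(v)-9+\sum_{i=1}^m\bigl(\sigma(u_i)+9p(u_i)\bigr)\ge4\bigl(D-d_B(v)\bigr)-9.\]
The right side is $4D-13\ge7$ if $B$ is a bridge, and at least $3$ if $B$ is any small block.
If $B$ is big, then $z$ is adjacent to $v$, so (A) adds $9p(z)$ to the bound. This gives $9p(z)-1$ for $K_{D-1}$ and $9p(z)-5$ for $K_D$.

\case{2}{All blocks hanging from $v$ are small, and one of them is not a bridge.}
Again $p(v)=0$, so $s(v)\ge-2$ by (B). The block that is not a bridge has at least two children, and each has $\sigma\ge3$ by (2).
The children of the other hanging blocks have $\sigma\ge1$. Hence $\sigma(v)\ge4$, which implies each of (1)--(4).

\case{3}{$v$ is a head.}
We bound $s(v)$ by (B).
If $v$ is of type 1, then each of the $D-1$ children of its big block has $\sigma\ge4$ by (4). So
\[\sigma(v)\ge-9+4(D-1)=4D-13\ge7.\]
If $v$ is idle, then $s(v)\ge0$, and each of the $D-2$ children of its big block has $\sigma\ge-1$ by (3). Adding the head of type 1 below $v$ gives
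\[\sigma(v)\ge-(D-2)+(4D-13)=3D-11\ge4.\]
Otherwise $p(v)=\frac13$, and by (3) the children of the big block contribute at least $2(D-2)\ge6$.
For type 2 we get $\sigma(v)\ge-5+6=1$, and so $\sigma(v)+9p(v)\ge4$.
For type 3 the hanging bridge contributes at least $1$, so $\sigma(v)\ge-3+6+1=4$.
For type 4 we get $\sigma(v)\ge-3+6=3$.
This proves (1) for types 1--3 and (2) for type 4.

\smallskip
Finally, if $r$ lies in no big block, then $p(r)=0$. The computation in Case 1 or Case 2 applies to $r$, with $d_B(r)$ replaced by $0$, and gives $\sigma(r)\ge4$.
\end{proof}

It remains to choose the root. This is where \eqref{codegree} is used.

\begin{proof}[Proof of Lemma \ref{Lower}]
Let $T$ be a component of $\LL$. If some vertex of $T$ lies in no big block, take it as the root and apply Lemma \ref{Branches}.
So assume that every vertex lies in a big block. Then either $T$ is a single big block, or $T$ has at least two blocks and all its endblocks are big.

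\case{1}{$T=K_{D-1}$.}
Put no vertex of $T$ in $I$. Every vertex has $h=2$, so every score is nonnegative by (B).

\case{2}{$T=K_D$.}
Each vertex of $T$ has one high neighbor. No high vertex is adjacent to all of $T$, since $K_{D+1}\not\subseteq G$.
By \eqref{codegree}, each high vertex therefore has at most $\frac{D-1}{2}$ neighbors in $T$. So the number $m$ of high vertices with a neighbor in $T$ is at least $3$.

Let $\mathcal{E}$ be the event that $Y$ contains some but not all of these $m$ vertices.
On $\mathcal{E}$, put in $I$ one vertex of $T$ that has no neighbor in $Y$. Otherwise put no vertex of $T$ in $I$.
The total gain of $T$ is $\size{Y,T}-1$ on $\mathcal{E}$ and $0$ otherwise. Its expectation is
\[\frac{2D}{3}\left(1-\left(\tfrac23\right)^{m-1}\right)-\Pr(\mathcal{E}).\]
For $m=3$ this equals $\frac{10D}{27}-\frac23$, and for $m\ge4$ it is at least $\frac{38D}{81}-1$.
Both are at least $\frac{2D}{9}$ when $D\ge5$, so the total score is nonnegative.

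\case{3}{$T$ has at least two blocks, and some endblock $B$ is $K_{D-1}$.}
Let $z$ be the cutvertex in $B$. Then $h(z)\le1$, and each of the other $D-2$ vertices of $B$ has a pair of high neighbors.
If these pairs were all equal, some member of the pair would be non-adjacent to $z$ and share $D-2>\frac{D-1}{2}$ neighbors with it, contrary to \eqref{codegree}.

Choose the root $r\in V(B)-z$ so that its pair occurs least often.
Then at least $\ceil{\frac{D-2}{2}}\ge2$ vertices of $B-z$ have a high neighbor not adjacent to $r$.
Put $r$ in $I$ when it has no neighbor in $Y$, so that $p(r)=\frac19$.
By (B), we have $s(r)\ge-1$, and the other vertices of $B-z$ have nonnegative score. By (C), two of them have score at least $\frac23$.
By Lemma \ref{Branches}(3), $\sigma(z)\ge0$. Hence $\sigma(r)\ge-1+\frac43>0$.

\case{4}{$T$ has at least two blocks, and some endblock $B$ is $K_D$.}
The cutvertex $z$ in $B$ lies in a bridge $zz'$, and $z'$ lies in a big block $B'$.

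First suppose $B'=K_{D-1}$. Take $r=z'$ and never put it in $I$.
Now $z$ is a head of type 1, so $\sigma(z)\ge4D-13$, and (A) gives $s(r)\ge0$.
Each child of $B'$ has $\sigma\ge-1$. Any other block hanging from $r$ is a bridge and contributes a positive amount. Thus
\[\sigma(r)\ge(4D-13)-(D-2)=3D-11>0.\]

Now suppose $B'=K_D$. Take any $r\in V(B)-z$, and let $y$ be its high neighbor. Put $r$ in $I$ when $y\notin Y$.
Then $p(r)=\frac13$, and $s(r)\ge-5$ by (B).
Since $z'$ is a head of type 1, (A) gives $s(z)\ge-9+3+9=3$. So $\sigma(z)\ge4D-10$.
The vertex $z$ has no high neighbor, so \eqref{codegree} shows that at most $\frac{D-3}{2}$ vertices of $B-z-r$ are adjacent to $y$.
These have score at least $-2$ by (B), and the other vertices of $B-z-r$ have nonnegative score by (C). Thus
\[\sigma(r)\ge-5+(4D-10)-(D-3)=3D-12>0.\qedhere\]
\end{proof}

\section{Bounding the gain from above}
This section contains the facts about online coloring that we have used. None of them is new, but we include the short arguments in the form that we need.

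\begin{defn}[Schauz \cite{Schauz}, Zhu \cite{Zhu}]
In each round of the following game, Lister presents a nonempty set of uncolored vertices of $G$, and Painter colors an independent subset of it.
The graph $G$ is \emph{online $f$-choosable} if Painter can ensure that each vertex $v$ is colored no later than the $f(v)$th time it is presented.
The least constant $f$ with this property is $\chiOL(G)$.
\end{defn}

\begin{lem}\label{Irreducible}
Let $G$ be $D$-minimal and let $X\subseteq V(G)$ be nonempty. Then $G[X]$ is not online $f_X$-choosable, where $f_X(v)=D-\card{N(v)\setminus X}$.
\end{lem}
\begin{proof}
Suppose it is. In each round, Painter first answers on $G-X$, using a winning strategy for the constant $D$.
Painter then follows the strategy for $G[X]$ on the presented vertices of $X$ that have no neighbor just colored.
A vertex $v\in X$ is skipped at most $\card{N(v)\setminus X}$ times. So $G$ is online $D$-choosable, a contradiction.
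\end{proof}

The next theorem is the online form of the degree-choosability theorem of Borodin and of Erd\H{o}s, Rubin and Taylor.

\begin{thm}[Hladk\'y, Kr\'al' and Schauz \cite{HKS}]\label{HKS}
A connected graph $F$ that is not a Gallai tree is online $d_F$-choosable.
\end{thm}

\begin{lem}\label{Gallai}
If $G$ is $D$-minimal, then $\delta(G)\ge D$ and every component of $\LL$ is a Gallai tree.
\end{lem}
\begin{proof}
Lemma \ref{Irreducible} with $X=\{v\}$ gives $d(v)\ge D$.
If $X$ is the vertex set of a component $T$ of $\LL$, then $f_X=d_T$. By Lemma \ref{Irreducible} and Theorem \ref{HKS}, $T$ is a Gallai tree.
\end{proof}

The following is the kernel lemma of Kierstead and Rabern \cite{KernelMagic}, which builds on an argument of Kostochka and Yancey \cite{KY}. We state it for an arbitrary set of vertices.

\begin{KernelMagic}
Let $G$ be $D$-minimal and let $A\subseteq V(G)$ be independent. Every nonempty $X\subseteq V(G)$ satisfies
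\[\size{X\cap A,\ X\setminus A}<\sum_{v\in X}\bigl(d(v)-D+1\bigr).\]
\end{KernelMagic}
\begin{proof}
Put $g(v)=d(v)-D+1$, and let $X$ be a minimal nonempty set for which the inequality fails.
Let $F$ be the set of edges between $X\cap A$ and $X\setminus A$.
By minimality, every $X'\subseteq X$ meets at least $\sum_{v\in X'}g(v)$ edges of $F$.
By Hall's theorem, we can orient $F$ so that each $v\in X$ has in-degree at least $g(v)$.
Replace each edge inside $X\setminus A$ by two opposite arcs.
In the resulting digraph, each $v\in X$ has out-degree at most $\card{N(v)\cap X}-g(v)=f_X(v)-1$.

Every $S\subseteq X$ has a \emph{kernel}, that is, an independent subset containing an out-neighbor of each other vertex of $S$.
Indeed, if $S\cap A$ is not a kernel, then some $v\in S\setminus A$ has no out-neighbor in $S\cap A$.
All neighbors of $v$ in $S$ then point to $v$, and we add $v$ to a kernel of $S\setminus N[v]$ found by induction.

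Let Painter always color a kernel of the presented set. Each time a vertex is presented and not colored, one of its out-neighbors is colored.
So $G[X]$ is online $f_X$-choosable, contrary to Lemma \ref{Irreducible}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Upper}]
Put $A=Y\cup I$. Let $W$ be the set of low vertices outside $A$ that have a neighbor in $A$, and put $X=A\cup W$.
Kernel Magic gives
\[\sum_{v\in W}\card{N(v)\cap A}<\card{W}+\card{I}+\sum_{y\in Y}\bigl(d(y)-D+1\bigr).\]
Subtracting $\card{W}+\card{I}$ from the left side leaves exactly $\gamma(Y,I)$.
\end{proof}

\end{document}
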